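\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A sharp form of Plessner's theorem for arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be meromorphic on the unit disc. Gardiner and Manolaki showed that, at almost every boundary point where $f$ has no finite nontangential limit, the image of each Stolz angle covers almost every circle with infinite length, counting multiplicities. We prove that this holds for every circle, and indeed simultaneously for every arc whose tangent has a modulus of continuity $\omega$ satisfying $\int_0\omega(t)^{1/2}t^{-1}(\log 1/t)^{-3/4}dt<\infty$. This condition is exact: whenever the integral diverges, the assertion fails for some holomorphic function.
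\end{abstract}

\section{Introduction}

We write $\D$ for the open unit disc, $\T$ for its boundary, and $\lambda_n$ for $n$-dimensional Lebesgue measure. A Stolz angle at $\zeta\in\T$ is an open triangle, symmetric about the line through $0$ and $\zeta$, with one vertex at $\zeta$ and the other two in $\D$. Our starting point is a classical dichotomy (see \cite{Ple} or \cite{GM}).

\bigskip

\noindent\textbf{Theorem A (Plessner)} \textit{If $f$ is meromorphic on $\D$, then almost every $\zeta\in\T$ has one of the following properties:\newline
(i) $f$ has a finite nontangential limit at $\zeta$;\newline
(ii) each Stolz angle at $\zeta$ has dense image under $f$.}

\bigskip

Points of the second kind are called Plessner points. Collingwood and Baernstein asked whether the values omitted in (ii) can be required to have zero area, or even zero capacity (Problems 5.20 and 5.57 in \cite{HL}). Ivrii \cite{Iv} recently answered both questions in the negative. He also proved, for holomorphic $f$, that the values taken infinitely often in a Stolz angle form a set of dimension $2$ at almost every Plessner point.

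More can be said if multiplicities are counted. For nonconstant $f$, let $n(f,S,w)$ be the number of $w$-points of $f$ in $S$, and for a rectifiable arc or circle $\gamma$ let
\[
\ell(f,S,\gamma)=\int_{S\cap f^{-1}(\gamma)}|f'(z)|\,|dz|=\int_\gamma n(f,S,w)\,|dw|.
\]
The main result of \cite{GaMa} is as follows.

\bigskip

\noindent\textbf{Theorem B (Gardiner and Manolaki)} \textit{Property (ii) in Theorem A may be replaced by the following: for each Stolz angle $S$ at $\zeta$, we have $\ell(f,S,\{z:|z-w|=r\})=\infty$ for $\lambda_3$-almost every $(w,r)$.}

\bigskip

A prescribed countable family of circles is also treated in \cite{GaMa}. These results leave open whether exceptional circles, depending on $\zeta$, can occur, and they say nothing about subarcs or other curves. We will determine exactly how much smoothness rules out all exceptions.

A \textit{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ that vanishes only at $0$. An arc $\gamma$ of positive length, parametrized by arc length, is of class $C^{1,\omega}$ if $|\gamma'(s)-\gamma'(t)|\le C_\gamma\,\omega(|s-t|)$. We call it \textit{admissible} if this holds for some modulus satisfying
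\begin{equation}\label{test}
\int_0^{1/2}\frac{\omega(t)^{1/2}}{t\,(\log 1/t)^{3/4}}\,dt<\infty .
\end{equation}

\begin{theorem}\label{main}
If $f$ is meromorphic on $\D$, then almost every $\zeta\in\T$ has one of the following properties:\newline
(i) $f$ has a finite nontangential limit at $\zeta$;\newline
(ii) $\ell(f,S,\gamma)=\infty$ for every Stolz angle $S$ at $\zeta$ and every admissible arc $\gamma$.
\end{theorem}

The exceptional subset of $\T$ depends on $f$ alone. Property (ii) covers all circular arcs and line segments and, by the Cauchy--Schwarz inequality, all Dini-smooth arcs. Our second result shows that (\ref{test}) cannot be weakened at all.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus for which (\ref{test}) fails. Then there is a holomorphic function $f$ on $\D$ such that, for almost every $\zeta\in\T$,\newline
(i) $f$ has no finite nontangential limit at $\zeta$, and\newline
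(ii) some $C^{1,\omega}$ arc $\gamma_\zeta$ satisfies $\ell(f,S,\gamma_\zeta)<\infty$ for every Stolz angle $S$ at $\zeta$.
\end{theorem}

For example, if $\omega(t)=(\log 1/t)^{-p}$ near $0$, then the dichotomy holds for the class of $C^{1,\omega}$ arcs precisely when $p>1/2$. In particular, it fails for $C^1$ arcs.

The proofs use Brownian local times on curves. For level sets of harmonic functions, the connection between such integrals, local times and nontangential behaviour appears in work of Gundy and Silverstein \cite{GS} and Brossard \cite{Br}. Uniform estimates for local times over families of curves were studied in \cite{Ba}, \cite{BK} and, in space-time, \cite{BB}. Our multiscale approximation and perturbation of curves are modelled on the grid matching theorem of Leighton and Shor \cite{LS}, where the exponent $3/4$ also arises. The passage from Brownian motion to a random lacunary series in Theorem \ref{sharp} follows Ivrii \cite{Iv}.

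Theorems \ref{main} and \ref{sharp} are proved in Sections 2 and 3. Section 4 records a consequence for universal series.

\section{Proof of Theorem \protect\ref{main}}

We abbreviate $\lambda_1(A)$ to $|A|$, and denote discs by $D(z,r)$. Positive constants $C,c$ are absolute unless otherwise indicated. The letter $K$ always denotes a power of $2$ with $K\ge16$. For any fixed $a>0$, condition (\ref{test}) is equivalent, by monotonicity, to
\begin{equation}\label{series}
\sum_K K^{1/4}\omega(2^{-aK})^{1/2}<\infty .
\end{equation}

Let $B=X+iY$ be planar Brownian motion (see \cite{MP} for background). Let $p:[0,1]\to\mathbb R$ be Lipschitz, with graph $\Gamma_p\subset\mathbb C$, and let $A\subset[0,1]$ be a finite union of intervals. The local time
\begin{equation}\label{lt}
L_t(p,A)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_0^t\one\{X_u\in A,\ |Y_u-p(X_u)|<\varepsilon\}\,du
\end{equation}
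exists in $L^2$, locally uniformly in $t$. It is the continuous additive functional associated with the image $\nu_{p,A}$ of $\lambda_1|_A$ under $s\mapsto s+ip(s)$ (see \cite{Ba}, \cite{BK}). It increases only when $B$ is on the support of $\nu_{p,A}$, and its moments are given by Kac's formula. We omit $A$ when $A=[0,1]$.

Our first aim is a lower bound for local times that is uniform over a class of graphs. Until the end of Proposition \ref{uniform}, $B$ starts at an arbitrary point of modulus $4$, $\tau$ is its exit time from $D(0,5)$, $L=L_\tau$, and $p,q$ are $1$-Lipschitz with $|p|,|q|\le1$. For $s,x,y\ge0$ let $\Psi_s(x,y)=sy/(1+s)-sx$. Then
\begin{equation}\label{psi}
s(y-x)-s^2y\le\Psi_s(x,y)\le(\sqrt y-\sqrt x)^2 .
\end{equation}

\begin{lemma}\label{FK}
Suppose that $|p-q|\le d$. For any finite family of nonoverlapping sets $J$ (finite unions of intervals) and any numbers $s_J\ge0$,
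\[
\E\exp\Big(\frac1{2d}\sum_J\Psi_{s_J}\big(L(p,J),L(q,J)\big)\Big)\le C.
\]
\end{lemma}

\begin{proof}
Let $V=(2d)^{-1}\sum_J\big(s_J(1+s_J)^{-1}\nu_{q,J}-s_J\nu_{p,J}\big)$. For any real test function $\phi$, the triangle inequality in $L^2(J)$ and (\ref{psi}) give
\[
\int\phi^2dV\le\frac1{2d}\sum_J\int_J|\phi(s+iq(s))-\phi(s+ip(s))|^2ds\le\frac12\int|\nabla\phi|^2d\lambda_2 .
\]
The same bound holds for the bounded density $V_\varepsilon$ obtained by averaging vertical translates of $V$ over $(-\varepsilon,\varepsilon)$. Thus the first Dirichlet eigenvalue of $-\frac12\Delta-V_\varepsilon$ is nonnegative on every disc, and so is positive on $D(0,6)$. Hence $\frac12\Delta u+V_\varepsilon u=0$ has a positive solution on $D(0,6)$, and $u(B_t)\exp\int_0^tV_\varepsilon(B)$ is a positive local martingale up to time $\tau$. Since $u$ is harmonic on $\{3<|z|<6\}$, Harnack's inequality gives $u(B_0)\le Cu(B_\tau)$. Therefore $\E\exp\int_0^\tau V_\varepsilon(B)\le C$, and Fatou's lemma completes the proof.
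\end{proof}

Let $I$ be a dyadic interval of length $r\le1/8$ with halves $I',I''$, and let $w_I$ be the point of $\Gamma_p$ over its midpoint. We call $I$ \textit{visited} if $B[0,\tau]$ meets $\overline{D(w_I,2r)}$, and \textit{uneven} if
\[
\big(L(p,I')-L(p,I'')\big)^2\ge c_1\,rL(p,I)>0,
\]
where $c_1$ is a sufficiently small absolute constant.

\begin{lemma}\label{uneven}
In a given family of dyadic intervals of length $r$, let $N_{\rm v}$ be the number of visited intervals and $N_{\rm u}$ the number of uneven ones. Then
\[
\PP(N_{\rm u}<cN_{\rm v}-\lambda)\le Ce^{-c\lambda}\qquad(\lambda>0).
\]
\end{lemma}

\begin{proof}
By splitting the family into nine parts, we may assume that the discs $D(w_I,4r)$ have disjoint closures. An excursion runs from an arrival at $\overline{D(w_I,2r)}$ to the next exit from $D(w_I,4r)$. We condition on the list of initial and terminal points of all excursions before $\tau$. By the strong Markov property they are then independent Brownian paths conditioned on their exit points.

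Let $rU'$ and $rU''$ be the local times of one excursion over $I'$ and $I''$. First suppose that its exit point is not prescribed. Kac's formula gives $\E(U'+U'')^4\le C$. With probability at least $1/2$ the excursion avoids $D(w_I,r)$, and then $U'=U''=0$. With probability at least $c$ we have $U'\ge c$ and $U''=0$. Indeed, while avoiding the right half of the graph, the path may travel to $D(w_{I'},r/16)$, gain local time $cr$ before leaving $D(w_{I'},r/8)$ (by the Paley--Zygmund inequality), and then exit.

After its last crossing from radius $r$ to radius $2r$, or from its start if there is none, the excursion exits according to the normalized Poisson kernel of the annulus with radii $r$ and $4r$. After scaling, this kernel lies between two positive constants. So prescribing the exit point changes the law of $(U',U'')$ only by bounded factors. Under our conditioning we thus have $\E(U'+U'')^4\le C$ and $\mathrm{Var}(U'-U'')\ge c$.

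Suppose that $I$ has $N\ge1$ excursions. By symmetrization and the Paley--Zygmund inequality, $|\sum(U'-U'')|\ge c\sqrt N$ with probability at least $c$. By Markov's inequality we may also require that $\sum(U'+U'')\le CN$. Hence the visited intervals are uneven independently, each with probability at least $c$. It follows that $\E\exp(cN_{\rm v}-N_{\rm u})\le1$ for small $c$, which proves the lemma.
\end{proof}

We next approximate graphs by polygons. Let $g\in C^1[0,1]$ with $|g|,|g'|\le1/4$, let $\omega_g$ be the modulus of continuity of $g'$, and put
\[
\theta_K=\theta_K(g)=K^{1/4}\omega_g(2^{-K/4})^{1/2}.
\]
As in Jones \cite{Jo}, we measure flatness on an interval $I$ by the uniform distance $\beta(I)$ from $g|_I$ to the affine functions. Given $m\ge0$, start from $[0,1]$ and keep bisecting any interval $I$ for which $|I|>2^{-m/2}$ or $\beta(I)>2^{-m}$. Let $g_m$ be the continuous function that is affine on each resulting interval, and whose value at each endpoint is the multiple of $2^{-m}$ nearest to the value of $g$. Then
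\begin{equation}\label{approx}
|g-g_m|\le\tfrac52\,2^{-m},\qquad |g_{m+1}-g_m|\le4\cdot2^{-m}.
\end{equation}
Since $\beta(I)\le|I|/8$, the intervals have length at least $2^{1-m}$ when $m\ge4$, and then $g_m$ is $1$-Lipschitz.

A \textit{$K$-set} is a union $A$ of closed dyadic intervals of length $2^{-K/4}$. For $m\ge K/2$, let $n_m$ be the number of intervals of the $m$th partition that lie in $A$. We define
\[
H_k(g,A)=2^{K/2}+\sum_{m=K/2}^{k+1}n_m\qquad(K\le k<2K).
\]

\begin{lemma}\label{count}
(a) For given $k$ and $H$, at most $e^{CH}$ triples $(A,g_k|_A,g_{k+1}|_A)$ arise from pairs $(g,A)$ with $H_k(g,A)=H$.\newline
(b) $\sum_{k=K}^{2K-1}2^{-k}H_k(g,A)\le C\big(2^{-K/4}+\theta_K^2|A|\big)$.
\end{lemma}

\begin{proof}
(a) There are at most $2^H$ choices for $A$, and at most $2^H$ for the sequence $(n_m)$. There are at most $4^n$ dyadic partitions into $n$ intervals. Once $g_{m-1}$ is known, each nodal value of $g_m$ has boundedly many possibilities, by (\ref{approx}). We apply this on $[0,1]$ for $m<K/2$, where there are $O(2^m)$ intervals, and then on $A$ for $K/2\le m\le k+1$.

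(b) Let $e_J$ denote the normalized Haar functions. Expanding $g'$ on a dyadic interval $I$ and integrating, we obtain
\[
\beta(I)\le|I|^{1/2}\sum_{j\ge0}2^{-j/2}\Big(\sum_{J\subset I,\ |J|=2^{-j}|I|}\langle g',e_J\rangle^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz and Bessel inequalities, $\sum_I\beta(I)^2/|I|\le C\omega_g(2^{-K/4})^2|A|$, where $I$ ranges over the dyadic intervals in $A$ of length at most $2^{-K/4}$.

Now $n_m$ exceeds the number of such intervals that are bisected by at most $2^{K/4}$. Let $a>0$. At most $2\cdot2^{m/2}$ of them satisfy $|I|>2^{-m/2}$, and at most $2a2^m|A|$ satisfy $a|I|\ge2^{-m}$. The other bisected intervals satisfy $a|I|<2^{-m}<\beta(I)$. For fixed $I$, the sum of $2^{-m}$ over these $m$ is at most $2\beta(I)^2/(a|I|)$. Hence
\[
\sum_{m=K/2}^{2K}2^{-m}n_m\le C\big(2^{-K/4}+Ka|A|+a^{-1}\omega_g(2^{-K/4})^2|A|\big).
\]
We obtain (b) on optimizing over $a$ and summing a geometric series in $k$.
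\end{proof}

\begin{proposition}\label{uniform}
There are absolute constants $K_0$ and $\eta\in(0,1/4)$ such that, if
\[
\mathcal G=\Big\{g\in C^1[0,1]:\ |g|\le\eta,\ |g'|\le\tfrac14,\ \sum_{K\ge K_0}\theta_K(g)\le\eta\Big\},
\]
then $\PP\big(L(g_k)\ge c\text{ for all }g\in\mathcal G\text{ and }k\ge K_0\big)\ge c$.
\end{proposition}

Only countably many polygons occur here, so the event is measurable. The main point of the proof is that, at scale $2^{-K/4}$, the path approaches only a proportion $O(1/K)$ of each graph.

\medskip

\begin{proof}
Let $\varepsilon<1$ be a power of $2$, to be chosen later. While $K$ is fixed we write $r_k=\varepsilon^{-2}K2^{-k}$ $(K\le k\le2K)$. We take $K_0$, a power of $2$, large enough that $r_k\le2^{-K/4}$ whenever $K\ge K_0$. For a $K$-set $A$ let
\[
x(p,I)=\frac{L(p,I)}{K|I|},\qquad F(p,r)=r\sum_Ix(p,I)^{3/4},
\]
where the sum is over the dyadic intervals of length $r$ in $A$. Write $p=g_k$, $q=g_{k+1}$, $r=r_k$ and $H=H_k(g,A)$, and let $N_{\rm v}$ count the visited intervals in this sum. Given any absolute constant $C_1$, we claim that, outside an event of probability $Ce^{-C_1H}$,
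\begin{align}
|L(q,A)-L(p,A)|&\le C(2^{-k}H)^{1/2}\big(1+L(p,A)+L(q,A)\big),\label{e1}\\
F(q,r/2)-F(p,r/2)&\le C\varepsilon K^{-1}\big(|A|+K^{-1}L(q,A)+rH\big),\label{e2}\\
F(p,r/2)-F(p,r)&\le K^{-1}\big(-c\,rN_{\rm v}+CK^{-1}L(p,A)+CrH\big),\label{e3}
\end{align}
with constants independent of $\varepsilon$.

To obtain (\ref{e1}), we use (\ref{psi}) and Lemma \ref{FK} with the single set $A$, $d=2^{2-k}$ and $s=(2^{-k}H)^{1/2}$, and then interchange $p$ and $q$.

For (\ref{e2}), let $\kappa=4\varepsilon/K$. If $x,y\ge0$ and $\Delta=y^{3/4}-x^{3/4}$, there is an integer $n\ge0$ such that
\begin{equation}\label{elem}
\Delta/\kappa-3(1+y)\le\kappa^{-2}\Psi_{\kappa n}(x,y)-\sqrt n .
\end{equation}
Indeed, $n=0$ will do if $\Delta\le\kappa$. Otherwise let $n=\lceil y^{-1/2}\rceil$. Then $n^2y\le2(1+y)$ and $\Delta\le y^{-1/4}(y-x)\le\sqrt n\,(y-x)$, so (\ref{psi}) gives
\[
\kappa^{-2}\Psi_{\kappa n}(x,y)\ge\sqrt n\,\Delta/\kappa-2(1+y)\ge\Delta/\kappa+\sqrt n-1-2(1+y).
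\]
We apply (\ref{elem}) to $x_J=x(p,J)$ and $y_J=x(q,J)$ for the dyadic intervals $J\subset A$ of length $r/2$. Since $K|J|/(2d)=\kappa^{-2}$, summing the bound of Lemma \ref{FK} over all choices of integers $(n_J)$ yields
\[
\E\exp\sum_J\big(\Delta_J/\kappa-3(1+y_J)\big)\le C\Big(\sum_{n\ge0}e^{-\sqrt n}\Big)^{2|A|/r}.
\]
Markov's inequality now gives (\ref{e2}).

For (\ref{e3}), let $x,x',x''$ be the values of $x(p,\cdot)$ at $I,I',I''$. Then $x=(x'+x'')/2$ and, if $x>0$,
\[
x^{3/4}-\tfrac12\big(x'^{3/4}+x''^{3/4}\big)\ge c\,x^{-5/4}(x'-x'')^2 .
\]
The right side is at least $c/K$ if $I$ is uneven and $x\le1$. At most $L(p,A)/(Kr)$ intervals have $x>1$. Thus (\ref{e3}) follows from Lemma \ref{uneven}.

By the Paley--Zygmund and Markov inequalities there is an absolute constant $b>0$ such that $\PP(b\le L(0)\le1/b)\ge b$. If $C_1$ is large, Lemma \ref{count}(a) shows that (\ref{e1})--(\ref{e3}) hold for all $g$, $A$ and $k\ge K_0$ outside an event of probability at most $C\sum_{K\ge K_0}K\sum_{H\ge2^{K/2}}e^{-H}$. This is less than $b/2$ for large $K_0$. From now on we fix a path for which all these inequalities hold and $b\le L(0)\le1/b$, and we fix $g\in\mathcal G$.

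Let $E(\delta)=\{s:\dist(s+ig(s),B[0,\tau])\le\delta\}$. Let $A_K$ be the union of the closed dyadic intervals of length $2^{-K/4}$ that meet $E(2^{-K/4})$, and let $M_K=K|A_K|$. By (\ref{approx}), $L(g_k,A_K)=L(g_k)$ when $k\ge K$. Also, $A_{16K}\subset E(2^{-2K})$, and any dyadic interval of length $r_k$ that meets $E(2^{-2K})$ lies in $A_K$ and is visited. Thus $r_kN_{\rm v}\ge|A_{16K}|$ in (\ref{e3}) when $A=A_K$.

Suppose that $L(g_k)\le2/b$ for $K\le k\le2K$. Adding (\ref{e2}) and (\ref{e3}), and summing over $K\le k<2K$, we find that
\[
c|A_{16K}|\le F(g_K,r_K)+C\varepsilon|A_K|+\frac CK+C\varepsilon^{-2}\sum_{k=K}^{2K-1}2^{-k}H_k(g,A_K).
\]
Since $x^{3/4}\le\varepsilon+x/\varepsilon$, we have $F(g_K,r_K)\le\varepsilon|A_K|+C/(\varepsilon K)$. By Lemma \ref{count}(b),
\[
M_{16K}\le C_2(\varepsilon+\varepsilon^{-2}\eta^2)M_K+C_2\varepsilon^{-2}.
\]
We now fix $\varepsilon\le1/(4C_2)$, require that $\eta^2\le\varepsilon^3$, and put $M=\max\{8K_0,2C_2\varepsilon^{-2}\}$. Then
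\begin{equation}\label{imp1}
M_K\le M\ \text{ and }\ L(g_k)\le2/b\ \ (K\le k\le2K)\quad\Longrightarrow\quad M_{16K}\le M .
\end{equation}

On the other hand, Lemma \ref{count}(b) and the Cauchy--Schwarz inequality give
\[
\sum_{k=K}^{2K-1}\big(2^{-k}H_k(g,A_K)\big)^{1/2}\le C\big(K^{1/2}2^{-K/8}+\theta_KM_K^{1/2}\big).
\]
With $M$ in place of $M_K$, the sum of the right side over $K\ge K_0$ is as small as we please, provided that we choose first $K_0$ large and then $\eta$ small. We also take $\eta<2^{-K_0-1}$, so that $g_{K_0}=0$. By (\ref{e1}), the terms on the left, when small, bound the increments of $\log(1+L(g_k))$ up to a constant factor. We may thus arrange that
\begin{equation}\label{imp2}
M_{K'}\le M\ \ (K_0\le K'\le K)\quad\Longrightarrow\quad b/2\le L(g_k)\le2/b\ \ (K_0\le k\le2K).
\end{equation}
Trivially $M_K\le M$ when $K\le8K_0$. By (\ref{imp1}), (\ref{imp2}) and induction, $L(g_k)\ge b/2$ for all $k\ge K_0$.
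\end{proof}

Brownian motion in $\D$ does not approach $\T$ nontangentially. The next lemma controls what happens outside a Stolz angle, with an exceptional set small enough to be summed over all our polygons. Let $P(z,\zeta)$ be the Poisson kernel and $m$ be normalized length on $\T$. Fix $\alpha\in(0,1/2)$ and a hyperbolically separated set $\Lambda\subset\D\setminus\{0\}$. Let $I_z$ be the arc of $\T$ centred at $z/|z|$ that has harmonic measure $\alpha$ at $z$. For $\Lambda'\subset\Lambda$ we define
\[
N(\Lambda',\zeta)=\#\{z\in\Lambda':\zeta\in I_z\},\qquad N^*(\Lambda',\zeta)=\sum_{z\in\Lambda'}(1-|z|)P(z,\zeta).
\]

\begin{lemma}\label{aperture}
There is a constant $C_3=C_3(\alpha,\Lambda)$ such that
\[
m\big\{N^*(\Lambda',\cdot)>C_3\big(N(\Lambda',\cdot)+\lambda\big)\big\}\le e^{-\lambda}\qquad(\Lambda'\subset\Lambda,\ \lambda>0).
\]
\end{lemma}

\begin{proof}
Let $u>0$ be the Poisson integral of a function $v\ge0$, and let $\Delta_z$ be the hyperbolic disc of centre $z$ and radius $1$. We claim that
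\begin{equation}\label{cpt}
u(z)\le C(\alpha)\Big(\int_{I_z}P(z,\cdot)\,v\,dm+\int_{\Delta_z}\frac{|\nabla u|^2}u\,d\lambda_2\Big).
\end{equation}
By conformal invariance we may suppose that $z=0$, that $I_z$ is a fixed arc of measure $\alpha$, and that $u(0)=1$. If both integrals tended to $0$ along a sequence $(u_n)$, then $u_n\to1$ locally uniformly, and so $v_n\,dm\to dm$ weakly. The first integral would then tend to $\alpha$. This contradiction proves (\ref{cpt}).

Now let $v=\one_E$, where $m(E)>0$. Since $\Delta(u\log u)=|\nabla u|^2/u$ and $u\log u\le0$, Green's formula bounds $\int_\D(1-|w|)|\nabla u|^2u^{-1}d\lambda_2(w)$ by $Cm(E)\log(1/m(E))$. Multiplying (\ref{cpt}) by $1-|z|$ and summing over $\Lambda'$, we obtain
\[
\int_EN^*dm\le C_3\Big(\int_EN\,dm+m(E)\log\frac1{m(E)}\Big).
\]
Hence the set $E=\{N^*>C_3(N+\lambda),\ N\le n\}$ has measure at most $e^{-\lambda}$, and we let $n\to\infty$.
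\end{proof}

For nonconstant $f$ we define a measure by $\mu_p(U)=\int_0^1n(f,U,s+ip(s))\,ds$. We write $aD$ for the concentric dilate of a disc $D$. A set containing $\infty$ is regarded as having infinite diameter.

\begin{lemma}\label{local}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $f$ be nonconstant and meromorphic on a disc $D$, and let $p$ be $1$-Lipschitz.\newline
(a) We have $\mu_p(\frac12D)\le C\diam f(D)$.\newline
(b) If $0<\delta\le1/12$, $\dist(f(c_0D),\Gamma_p)<\delta$ and $\diam f(c_0D)>\delta/6$, then $\mu_p(D)\ge\delta$.
\end{lemma}

\begin{proof}
(a) Suppose that $\rho=\diam f(D)$ is finite, and let $z$ be the centre of $D$. Jensen's formula gives $n(f,\frac12D,s+ip(s))\le\log_2^+(\rho/|s-\mathrm{Re}f(z)|)$. We integrate this in $s$.

(b) Choose $w_0=s_0+ip(s_0)$ within $\delta$ of $f(c_0D)$. Choose three intervals of length $\delta$ in $[0,1]$ that lie within $6\delta$ of $s_0$ and are at least $\delta$ apart. If $\mu_p(D)<\delta$, then $f$ omits a point of $\Gamma_p$ over each of them. Thus $(f-w_0)/\delta$ omits three values of modulus at most $9$, at mutual distances at least $1$. It also takes a value of modulus less than $1$ on $c_0D$. By Montel's theorem its oscillation on $c_0D$ is at most $1/6$ if $c_0$ is small.
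\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{main}]
We may assume that $f$ is nonconstant. It suffices to show that, for almost every Plessner point $\zeta$,
\begin{equation}\label{goal}
\mu_g(S)=\infty\quad\text{for every }g\in\mathcal G\text{ and every Stolz angle }S\text{ at }\zeta .
\end{equation}
To see this, let $\gamma$ be admissible. Choose $\phi(w)=aw+b$, with $a,b\in\mathbb Q+i\mathbb Q$ and $|a|$ large, so that $\phi$ takes an interior point of $\gamma$ very near to $0$ and makes the tangent there very nearly horizontal. Then $\phi(\gamma)$ contains a graph $\Gamma_g$ with $g,g'$ small and $\omega_g(t)\le C_\gamma\omega(t/|a|)$. By (\ref{series}) and dominated convergence we can ensure that $g\in\mathcal G$. The theorem thus follows from Theorem A and (\ref{goal}), applied to the countably many functions $\phi\circ f$.

\textit{The exceptional set.} Let $\alpha\in\{1/3,1/4,\dots\}$, $D_z=D(z,\alpha(1-|z|))$ and $D_z'=\frac12c_0D_z$. Choose a separated set $\Lambda$ such that the discs $D_z'$ $(z\in\Lambda)$ cover $\D$. For $g\in\mathcal G$ and $k\ge K_0$ let
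\[
\Lambda_k(g)=\big\{z\in\Lambda:\ 2^{-k}<\diam f(c_0D_z)\le2^{1-k},\ \dist(f(c_0D_z),\Gamma_{g_k})<3\cdot2^{-k}\big\},
\]
where the upper bound on the diameter is dropped if $k=K_0$. This set depends on $g$ only through $g_k$. We apply Lemma \ref{aperture} with $\lambda$ a large multiple of $H_k(g,[0,1])$, and sum using Lemma \ref{count}(a). It follows that, for almost every $\zeta$ and every $\alpha$,
\begin{equation}\label{ap}
N^*(\Lambda_k(g),\zeta)\le C(\zeta,\alpha)\big(N(\Lambda_k(g),\zeta)+H_k(g,[0,1])\big)\qquad(g\in\mathcal G,\ k\ge K_0).
\end{equation}

Let $Z$ be Brownian motion started uniformly on $\{|z|=1/2\}$, and let $\tau_\D$ be its exit time from $\D$. Almost surely $Z$ avoids the poles of $f$, and $f(Z_t)=B_{\sigma(t)}$ for a planar Brownian motion $B$, where $\sigma(t)=\int_0^t|f'(Z)|^2$. By Proposition \ref{uniform}, recurrence and the strong Markov property, almost surely one of the following holds:

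\smallskip
(I) $f(Z_t)$ has a finite limit as $t\to\tau_\D$;

(II) there are disjoint compact time intervals, tending to $\tau_\D$, on each of which $L_{\sigma(t)}(g_k)$ increases by at least $c$ for all $g\in\mathcal G$ and $k\ge K_0$.
\smallskip

\noindent For almost every $\zeta$ the same is true under the law $\PP^\zeta$ of $Z$ conditioned to exit at $\zeta$. We fix a Plessner point $\zeta$ with this property for which (\ref{ap}) holds.

The law $\PP^\zeta$ is the Doob transform by $P(\cdot,\zeta)$ (see Chapter 2.X of \cite{Do}). Its occupation density is at most $C(1-|z|)P(z,\zeta)$. For fixed $a\in(0,1)$, the probability that the path meets $D(z,a(1-|z|))$ is comparable to $(1-|z|)P(z,\zeta)$. Since $P(\cdot,\zeta)$ is minimal, any almost sure limit of $f(Z_t)$ is constant.

\textit{Proof of (\ref{goal}).} Suppose that $\mu_g(S)<\infty$ for some $g\in\mathcal G$ and some $S$. Choose $\alpha$ so small that $D_z\subset S$ for all but finitely many $z\in\Lambda$ with $\zeta\in I_z$. If $z\in\Lambda_k(g)$, then $\mu_g(D_z)\ge6\cdot2^{-k}$, by (\ref{approx}) and Lemma \ref{local}(b). The sets $\Lambda_k(g)$ are disjoint and the discs $D_z$ have bounded overlap, so $\sum_k2^{-k}N(\Lambda_k(g),\zeta)<\infty$. By (\ref{ap}) and Lemma \ref{count}(b),
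\begin{equation}\label{fin}
\sum_{k\ge K_0}2^{-k}N^*(\Lambda_k(g),\zeta)<\infty .
\end{equation}
In particular, $\PP^\zeta$-almost surely the path meets only finitely many discs $D_z'$ with $z\in\Lambda_{K_0}(g)$.

Let $U$ be the union of the discs $D_z'$ with $z\in\bigcup_{k>K_0}\Lambda_k(g)$. We use (\ref{lt}), Fatou's lemma, the substitution $w=f(z)$, and Lemma \ref{local}(a) for the vertical translates of $g_j$, to obtain
\[
\E^\zeta\int\one_{D_z'}(Z_t)\,dL_{\sigma(t)}(g_j)\le C(1-|z|)P(z,\zeta)\diam f(c_0D_z).
\]
Hence, by (\ref{fin}) and Fatou's lemma again,
\begin{equation}\label{finU}
\liminf_{j\to\infty}\int\one_U(Z_t)\,dL_{\sigma(t)}(g_j)<\infty\qquad\PP^\zeta\text{-almost surely.}
\end{equation}
If $z\in\Lambda$ belongs to no $\Lambda_k(g)$, then $f(D_z')$ is at positive distance from $\Gamma_g$ by (\ref{approx}), and so misses $\Gamma_{g_j}$ for large $j$. During a compact time interval the path meets only finitely many discs. Thus, on each sufficiently late interval in (II), all the local time on $g_j$ is gained in $U$ once $j$ is large. This is incompatible with (\ref{finU}). So (I) holds $\PP^\zeta$-almost surely, with a constant limit $w_0$.

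Finally, $\mu_g(S\cap D(\zeta,t))\to0$ as $t\to0$, so $f$ omits three values on $S\cap D(\zeta,t)$ for small $t$. As $\zeta$ is a Plessner point, there are points $z_n\to\zeta$ in a narrower Stolz angle with $f(z_n)\to w_0+2$. By Montel's theorem there exists $a>0$ such that $|f-w_0|>1$ on $D(z_n,a(1-|z_n|))$ for large $n$. The probabilities of meeting these discs are bounded below, so with positive probability the path meets infinitely many of them. This contradicts the convergence of $f(Z_t)$ to $w_0$, and (\ref{goal}) is proved.
\end{proof}

\section{Proof of Theorem \protect\ref{sharp}}

In this section (\ref{test}) fails and $B_0=0$. For functions on $[0,1]$ we use the norm
\[
\|h\|=\sup|h|+\sup|h'|+\sup_{s\ne t}\frac{|h'(s)-h'(t)|}{\omega(|s-t|)}.
\]
A \textit{random graph} is a measurable function of $B$ that takes finitely many values in $C^\infty[0,1]$.

\begin{proposition}\label{avoid}
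Let $G$ be a random graph with $\|G\|<1/2$, let $T\in\mathbb N$ and let $\eta>0$. Then there is a random graph $\widetilde G$ such that $\|\widetilde G-G\|\le\eta$ and $\E L_T(\widetilde G)\le\eta$.
\end{proposition}

\begin{proof}
Write $L=L_T$ and $\delta_k=4^{-k}$. Suppose first that $G$ is measurable with respect to $\mathcal E=\sigma(B_t:t\in\delta_{k_0}^2\mathbb N)$ for some $k_0$. For any $\eta\in(0,1/2)$ we will find a finite set $\mathcal H$ of smooth functions, of norm at most $\eta$, such that
\begin{equation}\label{step}
\E\min_{h\in\mathcal H}L(G+h)\le(1-c)\,\E L(G).
\end{equation}
This suffices. Indeed, a general $G$ agrees, outside an event of arbitrarily small probability, with a random graph of this special kind taking values in the same finite set. Leaving $G$ unchanged on that event, we reduce $\E L(G)$ by the factor $1-c$, up to an arbitrarily small error and by an arbitrarily small perturbation. Finitely many repetitions give the proposition. In proving (\ref{step}) we may assume that $\E L(G)>0$.

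\textit{The perturbations.} Let $d_K=\omega(\delta_{2K})-\omega(\delta_{4K})$. Since $\omega(\delta_{2K})^{1/2}\le\sum_{K'\ge K}d_{K'}^{1/2}$, the failure of (\ref{series}) implies that
\begin{equation}\label{div}
\sum_{K:\ d_K\ge1/K}K^{1/4}d_K^{1/2}=\infty .
\end{equation}
Let $\mathcal K$ be a finite set of the indices in this sum, all at least $K_1$, where $K_1\ge k_0$ is large. Our estimates will be uniform in $\mathcal K$. Let $\eta'$ be a small absolute multiple of $\eta$, and let $a_K$ be the power of $2$ with $a_K\le\eta'd_KK^{-1/2}<2a_K$. If $K\in\mathcal K$ and $K\le k<2K$, we call $k$ a \textit{level}. Its intervals are the dyadic subintervals of $[0,1]$ of length $\delta_k/a_K$, each labelled by $k$.

Fix a smooth $\psi:\mathbb R\to[0,1]$, supported in $(0,1)$ and equal to $1$ on $[1/4,3/4]$, and let $\psi_I$ be its affine transplant to $I$. Let $\alpha\in(0,1)$ be an absolute constant, chosen below. Given signs $\sigma_I=\pm1$, we define
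\[
h=\sum_{K\in\mathcal K}h_K,\qquad h_K=\alpha\sum_{k=K}^{2K-1}\ \sum_{I\text{ free, of level }k}\sigma_I\delta_k\psi_I .
\]
Here an interval $I$ of level $k$ is \textit{free} if the part of $h_K$ coming from levels below $k$ has derivative of modulus at most $2a_KK^{1/2}\sup|\psi'|$ at the midpoint of $I$. When the signs are fair and independent, this derivative is a sum of martingale differences, so $I$ is free with probability at least $3/4$. Let $\mathcal H$ be the set of all the functions $h$.

To estimate $h_K'(s)$, consider the last free interval containing $s$ that contributes to $h_K$. The derivative of the earlier part oscillates on it by at most $Ca_K$. Hence $|h_K'|\le Ca_KK^{1/2}$. Also $|h_K''|\le Ca_K/\delta_{2K}$, and so
\[
|h_K'(s)-h_K'(t)|\le C\eta'd_K\min\{1,u/\delta_{2K}\},\qquad u=|s-t| .
\]
The sum of $d_K$ over those $K$ with $\delta_{2K}\le u$ is at most $\omega(u)$. Over the remaining $K\in\mathcal K$, the sum of $ud_K/\delta_{2K}$ is at most twice its last term, because $1/K\le d_K\le1$. That term is at most $\omega(u)$, by concavity. Thus $\|h\|\le\eta$ for suitable $\eta'$ and large $K_1$. The same holds for the part $h_{<k}$ of $h$ coming from levels below $k$.

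\textit{Biasing the signs.} A \textit{$k$-piece} is a time interval $Q=[t,t+\delta_k^2]\subset[0,T]$ with $t\in\delta_k^2\mathbb Z$. On $Q$, the process $Y$ is the sum of its linear interpolant and a Brownian bridge. Let $\xi_Q$ be the sign of this bridge at the midpoint of $Q$. We call $Q$ \textit{active} for an interval $I$ of level $k$ if $I$ is free, $X_t$ lies in the middle third of $I$, and each of
\[
\max_{u\in Q}|X_u-X_t|,\qquad|Y_{t+\delta_k^2}-Y_t|,\qquad|Y_t-(G+h_{<k})(X_t)|
\]
is at most $\alpha\delta_k$. In that case $\psi_I=1$ on $X(Q)$, since $a_K$ is small. Let $N_I$ be the number of pieces active for $I$, and let $\Sigma_I$ be the sum of their signs $\xi_Q$.

To the levels we will assign numbers $v_k\ge0$ with $\sum v_k=1/10$, and we put $v_k=0$ for other $k$. Under $\PP$ the signs $\sigma_I$ are fair and independent of each other and of $B$. Let $\PP_k$ have density
\[
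\prod_{j<k}\ \prod_{I\text{ of level }j}\big(1-\sigma_I\sin(v_j\Sigma_I)\big)
\]
with respect to $\PP$. Averaging over the signs, from the last level backwards, shows that $\PP_k$ is a probability measure under which $B$ is still a Brownian motion. The density is measurable with respect to the $\sigma$-algebra $\mathcal F_k$ generated by $X$, by $Y$ on $\delta_k^2\mathbb N$, and by the signs of levels below $k$. Activity at level $k$ is also $\mathcal F_k$-measurable. Under $\PP_k$, given $\mathcal F_k$, the bridges on the $k$-pieces and the remaining signs are therefore independent and have their original laws.

Let $L_{Q,I}$ be the local time gained on $G+h$ during a $k$-piece $Q$, over an interval $I$ of level $k$. Given $\mathcal F_k$, it depends only on the bridge on $Q$, on $\sigma_I$, and on signs of later levels. On averaging over the other bridges and the other signs of level $k$, we obtain
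\begin{equation}\label{diff}
\E_kL_{Q,I}-\E_{k+1}L_{Q,I}=\sin v_k\ \E_k\big[\one\{Q\text{ active for }I\}(\cos v_k)^{N_I-1}\sigma_I\xi_QL_{Q,I}\big].
\end{equation}

For a standard bridge $b$ on $[0,1]$, the signed measure $\E[\mathrm{sign}\,b_{1/2};\,b_u\in dy]$ has density $\chi_u(y)=\phi_u(y)\,\mathrm{erf}(c_uy)$. Here $\phi_u$ is the centred normal density of variance $u(1-u)$, and $c_u=(2\max\{u,1-u\}|1-2u|)^{-1/2}$. Thus $\chi_u'(0)>0$, and $|\chi_u'|\le Cc_u(u(1-u))^{-1/2}$, which is integrable in $u$. If $Q=[t,t+\delta_k^2]$ is active for $I$, then by (\ref{lt}) the conditional expectation of $\sigma_I\xi_QL_{Q,I}$, given $\mathcal F_k$ and the later signs, equals
\begin{equation}\label{gain}
\frac{\delta_k}2\int_0^1\big(\chi_u(y_u^+)-\chi_u(y_u^-)\big)\,du .
\end{equation}
Here $\delta_ky_u^\pm$ is $(G+h)(X)$ minus the linear interpolant of $Y$, evaluated at time $t+u\delta_k^2$ with $\sigma_I=\pm1$. The later levels contribute at most $\alpha\delta_k/3$ to $|h|$, so
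\[
|y_u^\pm|\le5\alpha,\qquad 4\alpha/3\le y_u^+-y_u^-\le8\alpha/3 .
\]
By dominated convergence, $\int_0^1\sup_{|y|\le5\alpha}|\chi_u'(y)-\chi_u'(0)|\,du\to0$ as $\alpha\to0$. We can therefore fix $\alpha$ so that (\ref{gain}) is at least $c\delta_k$. Summing (\ref{diff}) over $Q$ and $I$ yields
\begin{equation}\label{drop}
\E_kL(G+h)-\E_{k+1}L(G+h)\ge c\,v_k\delta_k\,\E_k\sum_I\big(N_I-v_k^2N_I(N_I-1)\big).
\end{equation}

\textit{Moments of $N_I$.} Fix two $k$-pieces, possibly equal, with left endpoints $t,t'$. Their activity is determined by $\mathcal F_{K_1}$ and the following data for each $j\in[K_1,k)$: the values on $\delta_{j+1}^2\mathbb N$ of the bridges on the $j$-pieces containing them, and the signs of any intervals of level $j$ that contain $X_t$ or $X_{t'}$. Under $\PP$, the conditional law of the $j$th data given $\mathcal F_j$ depends only on $X$. Under $\PP_k$ this law is multiplied by a density lying between $(1-2v_j)^2$ and $(1+2v_j)^2$. To see this, average over the other $\xi_Q$, noting that distinct intervals have disjoint sets of active pieces. Since $\sum v_j=1/10$, successive conditioning shows that the expectations of $\sum_IN_I$ and of $\sum_IN_I(N_I-1)$ under $\PP_k$ are comparable to those under $\PP$, with absolute constants.

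We now work under $\PP$. Given $\mathcal E$, the path $B$ is a concatenation of planar bridges, and $B_u$ has a Gaussian density $\rho_u$ for $u\notin\delta_{k_0}^2\mathbb Z$. For each fixed $h$, including $h=0$,
\[
\E[L(G+h)\mid\mathcal E]=\int_0^T\!\!\int_0^1\rho_u\big(s+i(G+h)(s)\big)\,ds\,du .
\]
The inner integral is at most $C\dist(u,\delta_{k_0}^2\mathbb Z)^{-1/2}$. As $\sup|h|\le2\delta_{K_1}$, dominated convergence gives
\begin{equation}\label{start}
\E L(G+h)\to\E L(G)\qquad(K_1\to\infty).
\end{equation}
Fix $u\notin\delta_{k_0}^2\mathbb Z$, and let $Q=[t,t+\delta_k^2]$ contain $u$. Given $\mathcal E$ and $B_t=w$, the rescaled increments of $B$ on $Q$ converge in law to Brownian motion as $k\to\infty$, locally uniformly in $w$. Each interval is free with probability at least $3/4$, independently of $B$, and the lengths of the intervals tend to $0$. Hence, as $K_1\to\infty$ and for any choice of $\mathcal K$ and of a level $k$,
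\[
\liminf\ \delta_k^{-1}\PP(Q\text{ is active}\mid\mathcal E)\ge c\int_0^1\rho_u(s+iG(s))\,ds .
\]
We integrate in $u$ and use Fatou's lemma. For large $K_1$ and all levels $k$, this gives
\begin{equation}\label{m1}
\delta_k\,\E\sum_IN_I\ge c\,\E L(G).
\end{equation}

For the second moment, fix the signs and one of the finitely many values $p$ of $G$. The probability that $X_t\in[0,1]$ and $|Y_t-(p+h_{<k})(X_t)|\le\delta_k$ is at most $C\min\{1,\delta_kt^{-1/2}\}$. The sum of these bounds over the $k$-pieces is at most $C(T)/\delta_k$. Given $B_t$, the probability that the same event occurs at time $t'=t+n\delta_k^2$, with $|X_{t'}-X_t|\le\delta_k/a_K$, is at most $C/(a_Kn)$. Summing over $n\le T\delta_k^{-2}$ and over $p$, we find that
\begin{equation}\label{m2}
\delta_k\,\E\sum_IN_I(N_I-1)\le C(G,T)\,K/a_K .
\end{equation}

By (\ref{m1}) and (\ref{m2}), there exists $\varepsilon=\varepsilon(G,T)>0$ such that the right side of (\ref{drop}) is at least $c\,v_k\E L(G)$ whenever $v_k\le(\varepsilon a_K/K)^{1/2}$. The sum of these upper bounds for $v_k$ over $K\le k<2K$ is at least $(\varepsilon\eta'/2)^{1/2}K^{1/4}d_K^{1/2}$. By (\ref{div}), however large $K_1$ is, we can choose $\mathcal K$ and such numbers $v_k$ with $\sum v_k=1/10$. We now sum (\ref{drop}) and use (\ref{start}) to see that $\E_kL(G+h)\le(1-c)\E L(G)$ once $k$ exceeds all the levels. Since $B$ has the same law under $\PP_k$ as under $\PP$, this proves (\ref{step}).
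\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{sharp}]
We inductively choose random graphs $G_j$ and powers of two $e_j\le e_{j-1}/2$, starting from $G_0=0$ and $e_0=1/8$. At stage $j$, Proposition \ref{avoid} provides $G_j$ such that
\[
\|G_j-G_{j-1}\|\le e_{j-1},\qquad\E L_j(G_j)\le2^{-j}.
\]
The $j$th block of positive integers will consist of the next $e_j^{-2}$ of them. For $n$ in this block, let $\tau_n$ be the first time after $\tau_{n-1}$ at which $|B_t-B_{\tau_{n-1}}|=e_j$, where $\tau_0=0$. The durations of the blocks are independent, with mean $1/2$ and variance $O(e_j^2)$. Thus, almost surely, $\tau_n\to\infty$ and block $j$ ends before time $j$ for all large $j$.

To choose $e_j$, let $p$ be one of the values of $G_j$, and put
\[
W_j(p)=e_j\,\#\{n\text{ in block }j:\dist(B_{\tau_{n-1}},\Gamma_p)\le je_j\}.
\]
During the steps counted here, $B$ stays within $(j+1)e_j$ of $\Gamma_p$. Since $\lambda_2(\Gamma_p)=0$, their expected total duration $\frac12e_j\E W_j(p)$ tends to $0$ with $e_j$. Their total duration differs from $\frac12e_jW_j(p)$ by a sum of martingale differences, of variance at most $Ce_j^3\E W_j(p)=o(e_j^2)$. If the block ends before time $j$, then (\ref{lt}) bounds this duration by $Cje_jL_j(p)+o(e_j)$ in probability. (The expected time spent near the endpoints of $\Gamma_p$ is $O(e_j^2\log(1/e_j))$.) We may therefore choose $e_j$ so small that, with probability at least $1-2^{-j}$, either the block ends after time $j$ or
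\[
W_j(G_j)\le CjL_j(G_j)+2^{-j}.
\]

It follows that $\sum_jW_j(G_j)<\infty$ almost surely. The limit $g$ of $(G_j)$ satisfies $\|g\|\le1/4$ and $\|g-G_j\|\le2e_j$. Let $c_n=B_{\tau_n}-B_{\tau_{n-1}}$ and $s_n=c_1+\dots+c_n$. Then, almost surely, $(s_n)$ is unbounded and there exists $g$ with $\|g\|\le1/4$ such that
\begin{equation}\label{walk}
\sum_n|c_n|\,\one\{\dist(s_n,\Gamma_g)\le R|c_n|\}<\infty\qquad\text{for every }R\in\mathbb N .
\end{equation}
The sequences $(c_n)$ with these two properties form the projection of a Borel set, and hence a universally measurable set. The $c_n$ are independent and uniformly distributed on circles about $0$, so $(c_n\zeta^{2^n})$ has the same law as $(c_n)$ for each $\zeta\in\T$. By Fubini's theorem we can fix $(c_n)$ such that $(c_n\zeta^{2^n})$ has both properties for almost every $\zeta$. We define
\[
f(z)=\sum_{n\ge1}c_nz^{2^n}\qquad(z\in\D).
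\]

Consider such a point $\zeta$, which after a rotation we may take to be $1$, and let $S$ be a Stolz angle there. The set $S_n=\{z\in S:2^{-n-1}<1-|z|\le2^{-n}\}$ is covered by at most $C_S$ discs $\frac12D$, where $D$ has its centre in $S_n$ and radius $2^{-n-2}$. On $D$ we have $|z^{2^i}-1|\le C_S2^{i-n}$ for $i\le n$, and $|z^{2^i}|\le C2^{n-i}$ for $i>n$. Hence
\[
|f-s_n|\le C_S\rho_n\ \text{ on }D,\qquad\text{where }\rho_n=\sum_i2^{-|n-i|}|c_i| .
\]
Since $\rho_n\to0$ and $(s_n)$ is unbounded, $f$ has no finite nontangential limit at $1$. Further, Lemma \ref{local}(a) gives
\[
\mu_g(S_n)\le C_S\,\rho_n\one\{\dist(s_n,\Gamma_g)\le C_S\rho_n\}.
\]
The terms with $\rho_n\le4|c_n|$ have finite sum, by (\ref{walk}). As $(|c_n|)$ is nonincreasing, $\sum_n\big|\rho_n-3|c_n|\big|<\infty$, so the other terms have finite sum as well. Thus $\ell(f,S,\Gamma_g)\le2\mu_g(S)<\infty$. The graph $\Gamma_g$ is a $C^{1,\omega}$ arc that does not depend on $S$, as required.
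\end{proof}

\section{Application to universal series}

A holomorphic function on $\D$ is a \textit{universal Taylor series} if its Taylor sums about $0$ approximate every polynomial uniformly on every compact subset of $\mathbb C\setminus\D$ with connected complement. Such functions are residual among the holomorphic functions on $\D$, by a theorem of Nestoridis \cite{Nes}. Almost every point of $\T$ is a Plessner point for each of them (Theorem 2 of \cite{Gar}). Theorem \ref{main} thus sharpens the corresponding corollary in \cite{GaMa} as follows.

\begin{corollary}
Let $f$ be a universal Taylor series. Then, for almost every $\zeta\in\T$, we have $\ell(f,S,\gamma)=\infty$ for all Stolz angles $S$ at $\zeta$ and all admissible arcs $\gamma$.
\end{corollary}

\end{document}
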